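\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CK}{\mathcal C_k(\phi)}
\newcommand{\Cliff}{\mathrm{Cliff}_k(\phi)}
\newcommand{\HH}{H^3(G,K^*_\phi)}

\begin{document}

\title[Third cohomology and collective characters]{Third cohomology as the Grothendieck group of generalized collective characters}
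\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an action $\phi$ of a group $G$ on a commutative ring $K$, Ginosar's realization-obstruction sequence ends with a map $T_\phi$ from generalized collective characters to $\HH$, which he proved surjective for integral domains. We prove that $T_\phi$ is surjective for every $K$. On algebras that are projective over $K$, it is moreover the group completion: two characters have the same obstruction if and only if they become equivariant after tensoring with one realizable character. If $G$ is finite with $d$ generators, all obstructions occur on one algebra which is free of rank $(d+1)|G|$, and this rank cannot be lowered in general. If $G$ is finitely generated and acts on a field through a finite quotient, the obstructions occurring on finite-dimensional algebras are exactly the classes inflated from finite quotients.
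\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be an algebra with center $K$. Following A. M. Cegarra and A. R. Garz\'on \cite{CG01}, a homomorphism $\Phi$ from a group $G$ to the Picard group of $R$ is called a generalized collective character (GCC), and a collective character if its values are outer automorphisms. It induces an action $\phi$ of $G$ on $K$, its \emph{type}. They attach to $\Phi$ a class $T(\Phi)\in\HH$, which vanishes precisely when $\Phi$ comes from a strongly $G$-graded algebra with base algebra $R$. For collective characters this is the Teichm\"uller class; see \cite{EM48,Hu}.

Y. Ginosar \cite{Gi} let $R$ vary and organized this theory into an exact sequence of abelian monoids
\begin{equation}\label{old}
0\to H^2(G,K^*_\phi)\xrightarrow{\Sigma_\phi}\Cliff\xrightarrow{\chi_\phi}\CK\xrightarrow{T_\phi}\HH .
\end{equation}
Here $\Cliff$ consists of classes of strongly graded algebras and $\CK$ of classes of GCC's, all of type $\phi$, and both are multiplied by tensoring over $K$. He proved that $T_\phi$ is onto when $K$ is an integral domain, using group algebras of infinite groups. Recently A. E. Antony and Ginosar \cite{AG} passed to Morita classes and obtained a seven term version of \eqref{old}.

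We address three questions left by \eqref{old}. Is $T_\phi$ always onto? What do two characters with the same obstruction have in common? How small can an algebra carrying a prescribed obstruction be?

The monoids need a word of care. Contrary to what is stated in \cite[\S2]{Gi}, a tensor product of $K$-central algebras need not be $K$-central, even for $K=\Z$ (Example \ref{bad}). One must therefore choose a family of base algebras closed under tensor products, as is done in \cite{AG}. We fix an infinite cardinal $\kappa\geq |K|,|G|$ and take the $K$-central algebras of cardinality at most $\kappa$ that are \emph{projective as $K$-modules}. Projectivity is automatic when $K$ is a field.

\begin{MainTheorem}
Let $\phi$ be any action of a group $G$ on a commutative ring $K$, fixing a subring $k$ elementwise.
\begin{enumerate}
\item The sequence of abelian monoids
\begin{equation}\label{new}
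0\to H^2(G,K^*_\phi)\xrightarrow{\Sigma_\phi}\Cliff\xrightarrow{\chi_\phi}\CK\xrightarrow{T_\phi}\HH\to0
\end{equation}
is exact. All classes in $\HH$ are obstructions of collective characters on one and the same $K$-central algebra, which is free over $K$.
\item For every subset $X\subseteq\CK$ with $|X|\leq\kappa$ there is an idempotent $\Theta\in\operatorname{Im}(\chi_\phi)$ such that
$$T_\phi(\Phi)=T_\phi(\Phi')\iff\Phi\,\Theta=\Phi'\,\Theta\qquad(\Phi,\Phi'\in X).$$
Hence $T_\phi$ identifies $\HH$ with the Grothendieck group of $\CK$. The Grothendieck group of $\Cliff$ is trivial.
\item If $\kappa\geq|\HH|$, then $T_\phi$ has a section $s$ with $s(\omega\omega')=s(\omega)s(\omega')$. For finitely presented $G$, this condition on $\kappa$ is also necessary.
\end{enumerate}
\end{MainTheorem}

If non-projective algebras are admitted, \eqref{old} remains an exact sequence of pointed sets, and by (1) its last map is onto. So the integral domain hypothesis of \cite{Gi} is removed in that setting too. Part (2) fails there (Example \ref{bad}). It says that every homomorphism from $\CK$ to a group factors through the obstruction.

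For finite groups, \eqref{new} stays exact when only algebras of finite rank are used.

\begin{TheoremB}
Let $G$ be finite, and let $d$ be its minimal number of generators.
\begin{enumerate}
\item For every $K$ and $\phi$ there is a $K$-central algebra, free of rank $(d+1)|G|$, on which every class in $\HH$ is the obstruction of a collective character of type $\phi$.
\item Suppose that $K$ is an algebraically closed field, that $\phi$ is trivial, and that $\omega\in\HH$ restricts nontrivially to every nontrivial subgroup. Then every $K$-central algebra carrying a GCC of type $\phi$ with obstruction $\omega$ has dimension at least $(d+1)|G|$.
\end{enumerate}
\end{TheoremB}

Part (2) applies with $K=\mathbb C$ to every finite subgroup of $\mathrm{SU}(2)$. We do not claim that the bound is optimal for each individual finite group. For finitely generated groups we determine exactly which classes occur in finite dimension.

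\begin{TheoremC}
Let $K$ be a field and $G$ a finitely generated group with $\phi(G)$ finite. A class $\omega\in\HH$ is the obstruction of a GCC of type $\phi$ on a finite-dimensional $K$-central algebra if and only if it is inflated from $H^3(G/M,K^*_\phi)$ for some normal subgroup $M\subseteq\ker\phi$ of finite index in $G$.
\end{TheoremC}

Several ingredients are borrowed. The algebra in Theorem \ref{surj} is a variant of the one in \cite[Theorem 5.5]{Gi}, which rests on the group kernel of Eilenberg and MacLane \cite[\S9]{EM47}; our observation is that its units need not be known. Eilenberg and MacLane also identify $H^3$ with a group of kernels modulo extendible ones. In part (2) of the Main Theorem the same factor $\Theta$ appears on both sides, and this requires an absorption theorem for graded algebras. Its proof combines algebraic forms of Fell's absorption principle and of the Eilenberg swindle with Leavitt's algebra \cite{Le}. For $C^*$-algebras, realization and absorption results are found in \cite{Jo,GP}. The formulas behind Theorem B(1) are those of the regular module category of $\mathrm{Vec}_G^\omega$. Over algebraically closed fields, actions of such categories on path algebras are studied in \cite{EKW,Bet}.

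Definitions are collected in \S\ref{central}. Characters with prescribed obstruction are built in \S\ref{obstruction}, and the absorption theorem is proved in \S\ref{absorb}. The Main Theorem follows in \S\ref{sequence}. The lower bound in Theorem B and Theorem C occupy \S\ref{findim}.

\section{$K$-central algebras and collective characters}\label{central}
Rings are unital, $K\neq0$, and an algebra is \emph{$K$-central} if its center is $K$. Unadorned tensor products are over $K$, with respect to left $K$-module structures. We write ${}^gx=\phi(g)(x)$ and $\Ad(u)(r)=uru^{-1}$. Cohomology is written multiplicatively.

\begin{example}\label{bad}
Let $B=\Z[x]/(2x,x^2)$ act on $V=\Z\oplus\Z/4$ by $x(m,n)=(0,2n)$. This action is faithful, so
$$R=\begin{pmatrix}B&V\\0&\Z\end{pmatrix}$$
has center $\Z$. The element $\xi=\operatorname{diag}(x,0)$ generates an additive direct summand of order $2$, and $[\xi,R]\subseteq2R$. Hence $\xi\otimes\xi$ is a central element of order $2$ in $R\otimes R$, and $R\otimes R$ is not $\Z$-central.

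Furthermore, no $\Z$-central $S$ satisfies $R\otimes S\cong S$. Otherwise the central torsion element $\xi\otimes\xi\otimes1$ of $R\otimes R\otimes S\cong S$ would vanish. Then $S=2S$, and $1/2$ would be central in $S$. So the trivial characters on $R$ and on $\Z$ have the same obstruction, but never become equivariant after tensoring.
\end{example}

\begin{definition}
An algebra is \emph{admissible} if it is $K$-central, projective over $K$, and of cardinality at most $\kappa$.
\end{definition}

The tensor product of an infinite family of algebras is the direct limit of its finite subproducts.

\begin{lemma}\label{tensor}
If $R$ is admissible, then $K$ is a direct summand of the $K$-module $R$. The tensor product of at most $\kappa$ admissible algebras is admissible.
\end{lemma}
\begin{proof}
Consider the ideal $I=\{f(1)\mid f\in\operatorname{Hom}_K(R,K)\}$. A dual basis shows that $1\in IR$, so $IR=R$. If $I$ lay in a maximal ideal $\mathfrak m$, the free $K_{\mathfrak m}$-module $R_{\mathfrak m}$ would equal $\mathfrak mR_{\mathfrak m}$ and so would vanish. This is impossible, as it contains $K_{\mathfrak m}$. Thus $f(1)=1$ for some $f$.

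Let $R'$ be $K$-central. If $P$ is a free $K$-module, the elements of $P\otimes R'$ killed by all the maps $1\otimes[r',-]$ form $P\otimes1\cong P$. This passes to direct summands of $P$. Hence the centralizer of $1\otimes R'$ in $R\otimes R'$ is $R$, and the center is $K$. This settles finite products.

For an arbitrary family write $R_i=K\oplus\bar R_i$. The tensor product is the direct sum of the finite tensor products of distinct $\bar R_i$'s, so it is projective. It is a directed union of $K$-central algebras, so it is $K$-central. The bound on its cardinality is clear.
\end{proof}

We recall the terms of \eqref{old}. Let $\Pic_k(R)$ be the group of classes of invertible $R$-bimodules that are symmetric over $k$. A GCC $\Phi\colon G\to\Pic_k(R)$, $g\mapsto[P_g]$, has type $\phi$ if $px={}^gx\,p$ for all $p\in P_g$ and $x\in K$. The group $\Out_k(R)$ embeds in $\Pic_k(R)$ by sending $\eta$ to the bimodule $R_{1,\eta}$, which is $R$ with its right action twisted by $\eta$. The image consists of the invertible bimodules that are free of rank one on the left.

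Two GCC's are \emph{equivariant} if a $K$-algebra isomorphism of their algebras carries one to the other. The monoid $\CK$ consists of the equivariance classes of GCC's of type $\phi$ on admissible algebras, with product $g\mapsto[P_g\otimes P'_g]$. We use the same letter for a GCC and its class.

A strongly graded $k$-algebra $A=\bigoplus_gA_g$ gives the GCC $\chi(A)\colon g\mapsto[A_g]$, and GCC's of this form are called \emph{realizable}. Each $A_g$ contains a unit, that is, $A$ is a \emph{crossed product}, exactly when $\chi(A)$ is a collective character. The monoid $\Cliff$ consists of those $A$ with $A_e$ admissible and $\chi(A)$ of type $\phi$, up to graded isomorphisms that fix $K$ pointwise. Its product is
$$A\otimes_\phi A'=\bigoplus_{g\in G}A_g\otimes A'_g,\qquad(a\otimes a')(b\otimes b')=ab\otimes a'b'.$$
The map $\chi_\phi$ is induced by $\chi$, and $\Sigma_\phi$ sends a $2$-cocycle to the corresponding crossed product over $K$.

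Given $\Phi$, choose bimodule isomorphisms $\Gamma_{g,h}\colon P_g\otimes_RP_h\to P_{gh}$. There are unique elements $T(g,h,l)\in K^*$ with
$$\Gamma_{gh,l}\circ(\Gamma_{g,h}\otimes1)=T(g,h,l)\,\Gamma_{g,hl}\circ(1\otimes\Gamma_{h,l}).$$

\begin{theorem}[{\cite[\S3]{CG01}, \cite[\S\S3--6]{Gi}}]\label{known}
The function $T$ is a $3$-cocycle. Its class $T(\Phi)=T_\phi(\Phi)$ depends only on the equivariance class of $\Phi$, and is trivial if and only if $\Phi$ is realizable. The maps in \eqref{old} are homomorphisms of abelian monoids, and each image is the preimage of the identity under the next map.
\end{theorem}

The proof in \cite{Gi} applies to any family of base algebras that contains $K$ and is closed under tensor products. By Lemma \ref{tensor}, the admissible algebras form such a family.

For a collective character, choose automorphisms $\alpha_g$ representing $\Phi(g)$ and units $u_{g,h}\in R^*$ with
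\begin{equation}\label{lift}
\alpha_g\alpha_h=\Ad(u_{g,h})\,\alpha_{gh}.
\end{equation}
Taking $P_g=R_{1,\alpha_g}$ and $\Gamma_{g,h}(r\otimes r')=r\alpha_g(r')u_{g,h}$, we find that $T$ is determined by
\begin{equation}\label{T}
u_{g,h}\,u_{gh,l}=T(g,h,l)\,\alpha_g(u_{h,l})\,u_{g,hl}.
\end{equation}

\section{The obstruction map}\label{obstruction}
In this section $\omega$ is a normalized $3$-cocycle with values in $K^*_\phi$, so that
\begin{equation}\label{cocycle}
{}^g\omega(h,l,m)\,\omega(g,hl,m)\,\omega(g,h,l)=\omega(gh,l,m)\,\omega(g,h,lm).
\end{equation}

\begin{theorem}\label{surj}
Let $G\neq1$, and let $H$ be the free group on symbols $t_{g,h}$ $(g,h\in G\setminus\{e\})$ and $y_g$ $(g\in G)$. The group algebra $KH$ is admissible, and it carries a collective character of type $\phi$ with obstruction $[\omega]$.
\end{theorem}
\begin{proof}
The support of a central element of $KH$ is finite and invariant under conjugation. As $H$ is a non-abelian free group, its nontrivial conjugacy classes are infinite. Hence $KH$ is $K$-central, and it is clearly free of cardinality at most $\kappa$.

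Put $t_{e,g}=t_{g,e}=1$. Let $\alpha_g$ be the ring endomorphism of $KH$ that equals $\phi(g)$ on $K$ and satisfies
\begin{equation}\label{EM}
\alpha_g(t_{h,l})=\omega(g,h,l)^{-1}\,t_{g,h}\,t_{gh,l}\,t_{g,hl}^{-1},\qquad\alpha_g(y_l)=t_{g,l}\,y_{gl}\,t_{g,l}^{-1}.
\end{equation}
Since $\omega$ is normalized, the first formula also holds when $h$ or $l$ equals $e$, and $\alpha_e$ is the identity. Applying \eqref{EM} twice and using \eqref{cocycle} gives
\begin{align*}
\alpha_g\alpha_h(t_{l,m})&=\omega(gh,l,m)^{-1}\,t_{g,h}\,t_{gh,l}\,t_{ghl,m}\,t_{gh,lm}^{-1}\,t_{g,h}^{-1}=\Ad(t_{g,h})\alpha_{gh}(t_{l,m}),\\
\alpha_g\alpha_h(y_l)&=\Ad\bigl(\alpha_g(t_{h,l})t_{g,hl}\bigr)(y_{ghl})=\Ad(t_{g,h})\alpha_{gh}(y_l).
\end{align*}
So \eqref{lift} holds with $u_{g,h}=t_{g,h}$. Taking $h=g^{-1}$ shows that every $\alpha_g$ is an automorphism. The first formula in \eqref{EM} is \eqref{T} with $T=\omega$.
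\end{proof}

\begin{corollary}
If $K$ is a field, every class in $\HH$ is the obstruction of a collective character on a $K$-central division algebra, possibly of infinite dimension.
\end{corollary}
\begin{proof}
We may assume $G\neq1$. Choose a bi-invariant ordering of $H$. By \cite{Lew}, the division subring $\mathcal D$ generated by $KH$ in the Mal'cev--Neumann ring $K((H))$ is the universal field of fractions of $KH$. Hence the $\alpha_g$ extend uniquely to $\mathcal D$, and \eqref{lift} and \eqref{T} persist.

Let $z\in\mathcal D$ be central, and subtract its constant term. If the result were nonzero, the least element of its support would be a nontrivial central element of $H$. So $z\in K$.
\end{proof}

For finite groups we use the Cayley graph instead.

\begin{proof}[Proof of Theorem B(1)]
Let $S$ be a generating set of size $d$, so that $e\notin S$. Let $R$ be the free $K$-module with basis $\varepsilon_x$, $a_{x,s}$ $(x\in G,\ s\in S)$. The $\varepsilon_x$ are orthogonal idempotents with sum $1$,
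$$\varepsilon_xa_{x,s}=a_{x,s}=a_{x,s}\varepsilon_{xs},$$
and all other products of basis elements are zero.

Since $x\neq xs$, an element commuting with every $\varepsilon_x$ has the form $\sum_x\lambda_x\varepsilon_x$. It commutes with $a_{x,s}$ exactly when $\lambda_x=\lambda_{xs}$. As $S$ generates $G$, the center of $R$ is $K$.

Define $\phi(g)$-semilinear automorphisms and units by
$$\alpha_g(\varepsilon_x)=\varepsilon_{gx},\qquad\alpha_g(a_{x,s})=\omega(g,x,s)^{-1}a_{gx,s},\qquad u_{g,h}=\sum_{x\in G}\omega(g,h,x)\,\varepsilon_{ghx}.$$
By \eqref{cocycle},
$$\alpha_g\alpha_h(a_{x,s})=\frac{\omega(g,h,x)}{\omega(g,h,xs)}\,\alpha_{gh}(a_{x,s})=\Ad(u_{g,h})\alpha_{gh}(a_{x,s}).$$
The two sides of \eqref{lift} also agree on $K$ and on the $\varepsilon_x$, so \eqref{lift} holds. Comparing the coefficients of $\varepsilon_{ghlx}$ in \eqref{T}, we obtain
$$T(g,h,l)=\frac{\omega(g,h,lx)\,\omega(gh,l,x)}{{}^g\omega(h,l,x)\,\omega(g,hl,x)}=\omega(g,h,l).\qedhere$$
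\end{proof}

\section{Absorbing Clifford system extensions}\label{absorb}
All strongly graded algebras in this section have type $\phi$ and an admissible base algebra. We shall construct one that absorbs a given family of them.

\subsection{Reduction to crossed products}
Let $L$ be the Leavitt algebra over $K$, with generators $s_0,s_1,t_0,t_1$ and relations
$$t_is_j=\delta_{ij},\qquad s_0t_0+s_1t_1=1.$$
Let $G$ act on $L$ through $\phi$, fixing the generators, and let $\Lambda=L\rtimes G$ be the skew group algebra.

\begin{lemma}\label{leavitt}
The algebra $L$ is admissible. For every $\Phi\in\CK$, the product $\Phi\cdot\chi(\Lambda)$ is a collective character. In particular, $A\otimes_\phi\Lambda$ is a crossed product for every $[A]\in\Cliff$.
\end{lemma}
\begin{proof}
For a word $\mu=i_1\cdots i_n$ in $0,1$, put $s_\mu=s_{i_1}\cdots s_{i_n}$ and $t_\mu=t_{i_n}\cdots t_{i_1}$. The reductions $t_is_j\to\delta_{ij}$ and $s_1t_1\to1-s_0t_0$ have only the ambiguities $t_is_1t_1$ and $s_1t_1s_j$, which resolve. By the diamond lemma \cite{Ber}, $L$ has a $K$-basis which contains $1$ and consists of monomials $s_\mu t_\nu$.

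Let $w=0^n1$, with $n$ at least the lengths of $\mu$ and $\nu$. Then $t_ws_\mu t_\nu s_w$ is $1$ if $\mu=\nu$ is a string of zeros, and is $0$ otherwise. Thus a central $z$ satisfies $z=t_wzs_w\in K$ for large $n$. So $L$ is admissible.

Let $P_g$ be an $R$-bimodule representing $\Phi(g)$. As a left module over $Q=R\otimes L$, the bimodule representing $(\Phi\cdot\chi(\Lambda))(g)$ is $P=P_g\otimes L$. The map $z\mapsto(zs_0,zs_1)$ is an isomorphism $L\cong L^2$ of left $L$-modules. Hence $P\cong P^n$ and $Q\cong Q^n$ for all $n\geq1$. Since $P$ is a finitely generated projective generator, each of $P$ and $Q$ is therefore a direct summand of the other. Writing $Q\cong P\oplus Y$, we get
$$Q\cong P\oplus P\oplus Y\cong P\oplus Q.$$
Symmetrically, $P\cong P\oplus Q$. So $P$ is free of rank one.
\end{proof}

\subsection{Actions of a free group}
Choose a free group $F$ with $|F|\leq\kappa$ and an epimorphism $\pi\colon F\to G$ whose kernel $N$ is non-abelian.

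\begin{definition}
An \emph{$F$-algebra} is an admissible algebra $D$ with an action of $F$ by ring automorphisms that restricts to $\phi\circ\pi$ on $K$. Morphisms are $K$-algebra homomorphisms commuting with $F$. Tensor products carry the diagonal action.
\end{definition}

We grade the skew group algebra $D\rtimes F$ by $G$, giving $df$ the degree $\pi(f)$. Its base algebra is
$$D^\sharp=D\rtimes N.$$
The support in $N$ of a central element of $D^\sharp$ is finite and invariant under conjugation. As $N$ is free and non-abelian, such an element lies in $D$, and hence in $K$. Thus $D^\sharp$ is admissible, and $D\rtimes F$ is a crossed product of type $\phi$. Conjugation by $F$ makes $D^\sharp$ an $F$-algebra, functorially in $D$.

Conversely, let $A$ be a crossed product. Since $F$ is free, there is a homomorphism $u\colon F\to A^*$ with $u(f)\in A_{\pi(f)}$ for all $f$. Denote by $A^u$ the $F$-algebra $A_e$ with the action ${}^fr=\Ad(u(f))(r)$. For $A=D\rtimes F$ and $u(f)=f$, this is $D^\sharp$.

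\begin{lemma}\label{fell}
For every $F$-algebra $D$ we have
$$[A\otimes_\phi(D\rtimes F)]=[(A^u\otimes D)\rtimes F]\in\Cliff.$$
\end{lemma}
\begin{proof}
Consider the graded map
$$(A^u\otimes D)\rtimes F\to A\otimes_\phi(D\rtimes F),\qquad(r\otimes d)f\mapsto ru(f)\otimes df.$$
The component of degree $g$ of the target is $\bigoplus_{\pi(f)=g}A_g\otimes Df$, and $r\mapsto ru(f)$ is a $K$-linear bijection $A_e\to A_g$. So the map is bijective. It fixes $K$, and it is multiplicative because
$$(ru(f)\otimes df)(r'u(f')\otimes d'f')=r\,{}^fr'\,u(ff')\otimes d\,{}^fd'\,ff'.\qedhere$$
\end{proof}

\begin{theorem}\label{absorption}
For any family $\{[A_i]\}_{i\in I}$ in $\Cliff$ with $|I|\leq\kappa$, there is a crossed product $S$ with $[S]\in\Cliff$ such that
$$[S][S]=[S]\qquad\text{and}\qquad[A_i][S]=[S]\quad(i\in I).$$
\end{theorem}
\begin{proof}
If $S$ absorbs both $\Lambda$ and $A_i\otimes_\phi\Lambda$, then $[A_i][S]=[A_i][\Lambda][S]=[S]$. By Lemma \ref{leavitt}, we may therefore assume that every $A_i$ is a crossed product. Choose homomorphisms $u_i\colon F\to A_i^*$ as above. Writing $D^{\otimes\infty}$ for the tensor product of countably infinitely many copies of $D$, put
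$$B=\bigotimes_{i\in I}(A_i^{u_i})^{\otimes\infty},\qquad\mathcal E(D)=B\otimes(D^\sharp)^{\otimes\infty}.$$
By Lemma \ref{tensor}, $\mathcal E$ is a functor from $F$-algebras to $F$-algebras. We look for a fixed point of $\mathcal E$.

Let $\iota\colon K\to\mathcal E(K)$ be the unit map, and consider
\begin{equation}\label{chain}
K\xrightarrow{\ \iota\ }\mathcal E(K)\xrightarrow{\mathcal E(\iota)}\mathcal E^2(K)\xrightarrow{\mathcal E^2(\iota)}\cdots.
\end{equation}
By Lemma \ref{tensor}, $\iota$ has a $K$-linear left inverse. If a morphism $j$ has such a left inverse, then so does $\mathcal E(j)$: apply it to the coefficients in each tensor factor. This is compatible with the infinite tensor product because the left inverse sends $1$ to $1$. Thus all maps in \eqref{chain} are split injections of projective $K$-modules. Their union $D$ is projective, $K$-central and of cardinality at most $\kappa$, so it is an $F$-algebra.

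Skew group algebras and tensor products commute with direct limits. Hence $\mathcal E(D)$ is the direct limit of \eqref{chain} with its first term removed, that is,
$$D\cong B\otimes(D^\sharp)^{\otimes\infty}$$
as $F$-algebras. The right side has infinitely many tensor factors $D^\sharp$, and infinitely many factors $A_i^{u_i}$ for each $i$. Consequently
$$D^\sharp\otimes D\cong D\qquad\text{and}\qquad A_i^{u_i}\otimes D\cong D$$
as $F$-algebras. By Lemma \ref{fell}, $S=D\rtimes F$ has the required properties.
\end{proof}

\section{The realization-obstruction sequence}\label{sequence}
\begin{proof}[Proof of the Main Theorem]
(1) Combine Theorems \ref{known} and \ref{surj}, noting that $KH$ does not depend on $\omega$. For $G=1$ take the algebra $K$.

(2) By (1), for each $\omega\in T_\phi(X)$ we can choose $\Psi_\omega\in\CK$ with obstruction $\omega^{-1}$. If $\Phi\in X$ has obstruction $\omega$, exactness gives $\Phi\Psi_\omega=\chi(A_\Phi)$ for some $[A_\Phi]\in\Cliff$. Apply Theorem \ref{absorption} to the family $\{[A_\Phi]\}_{\Phi\in X}$, and put $\Theta=\chi(S)$. Then $\Theta$ is idempotent and $\Phi\Psi_\omega\Theta=\Theta$. If $\Phi,\Phi'\in X$ both have obstruction $\omega$, then
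$$\Phi\,\Theta=\Phi\,(\Phi'\Psi_\omega\Theta)=\Phi'\,(\Phi\Psi_\omega\Theta)=\Phi'\,\Theta.$$
The converse follows by applying $T_\phi$.

Taking $X=\{\Phi,\Phi'\}$, we see that every homomorphism from $\CK$ to a group is constant on the fibers of $T_\phi$. As $T_\phi$ is onto, such a homomorphism factors uniquely through $\HH$. This is the universal property of the Grothendieck group. Likewise, the equation $[A][S]=[S]$ shows that every homomorphism from $\Cliff$ to a group is trivial.

(3) Suppose $\kappa\geq|\HH|$. Choose $\Phi_\omega$ with obstruction $\omega$ for every class $\omega$. Apply (2) to the set of all $\Phi_\omega$ and all $\Phi_\omega\Phi_{\omega'}$, and put $s(\omega)=\Phi_\omega\Theta$. Then $T_\phi(s(\omega))=\omega$ and
$$s(\omega)s(\omega')=\Phi_\omega\Phi_{\omega'}\Theta=\Phi_{\omega\omega'}\Theta=s(\omega\omega').$$

Conversely, let $G=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$, and let $s$ be a multiplicative section. Multiply $s$ by an idempotent that absorbs $\chi(\Lambda)$. By Lemma \ref{leavitt}, we may then assume that its values are collective characters. Represent $s(1)$ on an algebra $Q$, and fix automorphisms $\theta_i$ of $Q$ representing its values at the $x_i$.

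Given $\omega$, the equation $s(1)=s(\omega)s(\omega^{-1})$ identifies $Q$ with $R\otimes R'$, where $s(\omega)$ is defined on $R$ and $s(\omega^{-1})$ on $R'$. By Lemma \ref{tensor}, $R$ is a subalgebra of $Q$. Choose automorphisms $\beta_i$ and $\beta_i'$ representing the values of these two characters at $x_i$. There are $w_i\in Q^*$ and $v_j\in R^*$ with
$$\beta_i\otimes\beta_i'=\Ad(w_i)\theta_i,\qquad r_j(\beta_1,\dots,\beta_n)=\Ad(v_j).$$
We claim that the tuple $(w_1,\dots,w_n,v_1,\dots,v_m)\in Q^{n+m}$ determines $\omega$.

Independently of $\omega$, fix a word $\sigma(g)$ representing each $g\in G$, and write each $\sigma(g)\sigma(h)\sigma(gh)^{-1}$ as a product of conjugates $fr_j^{\pm1}f^{-1}$ in the free group on the $x_i$. Let $\alpha_g=\sigma(g)(\beta_1,\dots,\beta_n)$, and let $u_{g,h}$ be the corresponding product of the units $f(\beta_1,\dots,\beta_n)(v_j^{\pm1})$. These satisfy \eqref{lift}. Since $\beta_i$ is the restriction of $\Ad(w_i)\theta_i$ to $R$, all the units in \eqref{T} can be computed in $Q$ from the tuple. This proves the claim, and hence $|\HH|\leq|Q|^{n+m}\leq\kappa$.
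\end{proof}

\begin{remark}
The characters in Theorem \ref{surj} are collective and the algebra in Theorem \ref{absorption} is a crossed product. So the Main Theorem also holds for the submonoids of crossed products and of collective characters. Moreover, $|\CK|\leq2^\kappa$. If $\Theta$ is allowed an algebra of cardinality $2^\kappa$, a single $\Theta$ therefore serves in (2) for the whole of $\CK$.
\end{remark}

\section{Finite-dimensional algebras}\label{findim}
In this section $K$ is a field. We first pass to basic algebras, those that are products of division algebras modulo the radical.

\begin{lemma}\label{basic}
The obstruction of a GCC on a finite-dimensional $K$-central algebra $R$ is also the obstruction of a collective character of the same type on a basic $K$-central algebra of dimension at most $\dim_KR$.
\end{lemma}
\begin{proof}
Choose a full idempotent $\varepsilon$ with $\varepsilon R\varepsilon$ basic. The functor $P\mapsto\varepsilon P\varepsilon$ is a monoidal equivalence of bimodule categories that respects both actions of $K$. It thus preserves types and obstructions, and we may assume that $R$ is basic.

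An invertible bimodule is a projective generator on the left, and its endomorphism ring is basic. So it contains each indecomposable projective module exactly once, and is free of rank one.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem B(2)]
By Lemma \ref{basic} we may assume that $R$ is basic and that $\Phi$ is collective. Let $J$ be the radical, so that $R/J=\bigoplus_{x\in X}K\varepsilon_x$ with orthogonal idempotents $\varepsilon_x$. Inner automorphisms act trivially on $R/J$, so $G$ acts on $X$.

If $H\leq G$ fixes $x$, the corresponding homomorphism $R\to K$ is invariant under $\alpha_h$ for $h\in H$. Applying it to \eqref{T} exhibits $T|_H$ as a coboundary. By hypothesis $H=1$. Hence $G$ acts freely on $X$.

Let $Y$ be the set of pairs $(x,y)$ with $\varepsilon_x(J/J^2)\varepsilon_y\neq0$. The oriented graph with vertices $X$ and edges $Y$ is connected, since $R$ has no nontrivial central idempotent. The group $G$ acts freely on this graph, so $G$ is a quotient of the fundamental group of the orbit graph. That group is free of rank $(|Y|-|X|)/|G|+1$. Therefore
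$$|Y|\geq|X|+(d-1)|G|\geq d|G|,\qquad\dim_KR\geq|X|+|Y|\geq(d+1)|G|.\qedhere$$
\end{proof}

If $G$ is a finite subgroup of $\mathrm{SU}(2)$, then $H^3(G,\mathbb C^*)\cong H^4(G,\Z)$ is cyclic of order $|G|$, generated by the Euler class of the action on $\mathbb C^2$. This class restricts to a generator on each subgroup, so the hypothesis of Theorem B(2) is met.

\subsection{Finitely generated groups}
Assume that $\phi(G)$ is finite. Bimodules of type $\phi$ are symmetric over the fixed field $K^G$, so we may take $k=K^G$. Then $K/k$ is a finite Galois extension.

Let $R$ be a finite-dimensional $K$-central algebra with radical $J$. Put $D=R/J$, and let $Z$ be the center of $D$. The group
$$\mathcal A=\Aut_k(R)/\Ad(1+J)$$
acts on $D$. Conjugation induces a homomorphism $\partial\colon D^*\to\mathcal A$ with kernel $K^*$ and cokernel $\Out_k(R)$, and
\begin{equation}\label{crossed}
a\,\partial(v)\,a^{-1}=\partial(a(v))\qquad(a\in\mathcal A,\ v\in D^*).
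\end{equation}
Put $C=\partial(Z^*)$. The next lemma uses the following known results.
\begin{itemize}
\item Over a field, a homomorphism of affine algebraic group schemes with trivial kernel is a closed immersion, and every closed normal subgroup scheme is the kernel of a finite-dimensional representation \cite[Chapters 15 and 16]{Wa}.
\item Finitely generated linear groups are residually finite \cite{Ma}.
\item A domain of finite type over $\Z$ has a finitely generated unit group. If it is normal, its divisor class group, and hence its Picard group, is finitely generated \cite[Chapter 2, \S7]{La}.
\end{itemize}

\begin{lemma}\label{linear}
Let $\Gamma\leq\mathcal A$ be a finitely generated subgroup that centralizes $C$. Then $\Gamma$ is residually finite and $C\cap[\Gamma,\Gamma]$ is finite.
\end{lemma}
\begin{proof}
Let $\mathbf A$ be the affine $k$-group scheme of algebra automorphisms of $R$ that preserve $J$. Let $\mathbf U$ be the group scheme $k'\mapsto1+J\otimes_kk'$ on commutative $k$-algebras $k'$. Denote by $\mathbf R^*,\mathbf D^*,\mathbf Z^*,\mathbf K^*$ the $k$-group schemes of units of $R,D,Z,K$.

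The center of $R\otimes_kk'$ is $K\otimes_kk'$. So $\Ad\colon\mathbf R^*\to\mathbf A$ has kernel $\mathbf K^*$, and it embeds $\mathbf U$ as a closed normal subgroup. Choose a representation $\rho\colon\mathbf A\to\GL_m$ with kernel $\Ad(\mathbf U)$. It embeds $\mathcal A$ in $\GL_m(k)$, so $\Gamma$ is residually finite. The map $\rho\circ\Ad$ factors through $\mathbf D^*$, where its kernel is $\mathbf K^*$. We obtain a closed immersion
$$\mathbf C=\mathbf Z^*/\mathbf K^*\hookrightarrow\GL_m,\qquad\text{with }C\subseteq\mathbf C(k).$$

Decompose $\bar k^m$ into the joint generalized eigenspaces of the abelian group $C$. These are preserved by $\Gamma$. An element $c\in C\cap[\Gamma,\Gamma]$ has determinant $1$ and a single eigenvalue on each of them, so $c^{m!}$ is unipotent. In characteristic zero, $\mathbf C$ is a torus. Then $c^{m!}=1$, and there are only finitely many such $c$.

In characteristic $p$, unipotent matrices have finite order, so $C\cap[\Gamma,\Gamma]$ is a torsion abelian group. It suffices to show that $C\cap\Gamma$ is finitely generated. By spreading out, we may choose a normal subring $k_0\subseteq k$ of finite type over $\mathbb F_p$ with the following properties:
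\begin{itemize}
\item $\Gamma\subseteq\GL_m(k_0)$;
\item $K\subseteq Z$ have $k_0$-forms $K_0\subseteq Z_0$, free of finite rank, with $K_0$ \'etale over $k_0$;
\item the exact sequence $1\to\mathbf K^*\to\mathbf Z^*\to\mathbf C\to1$ and the closed immersion $\mathbf C\hookrightarrow\GL_m$ extend over $k_0$.
\end{itemize}
Let $\mathbf C_0$ be the resulting model of $\mathbf C$. Then $C\cap\Gamma\subseteq\mathbf C(k)\cap\GL_m(k_0)=\mathbf C_0(k_0)$, and there is an exact sequence
$$Z_0^*\to\mathbf C_0(k_0)\to\Pic(K_0).$$
The ring $Z_0$ embeds in a finite product of domains of finite type over $\Z$, and $K_0$ is a normal domain of finite type. So both outer groups are finitely generated, and hence so is the abelian group $\mathbf C_0(k_0)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $\omega$ is inflated from $G/M$, apply Theorem B(1) to $G/M$ and compose with the quotient map.

Conversely, let $\omega=T(\Phi)$ for a GCC on a finite-dimensional algebra $R$. By Lemma \ref{basic} we may assume that $\Phi$ is collective. As $\omega$ is inflated from $\Phi(G)$, we may also assume that $G\leq\Out_k(R)$. Let $E\leq\mathcal A$ be the preimage of $G$, and let $E_0$ be the kernel of the action of $E$ on $D$. We shall construct a subgroup $W\leq E_0$ such that
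\begin{equation}\label{W}
W\trianglelefteq E,\qquad W\cap\partial(D^*)=1,\qquad\text{the image of $W$ has finite index in $G$.}
\end{equation}

\textbf{A finitely generated invariant subgroup.} We have $E_0\cap\partial(D^*)=C$. By \eqref{crossed}, $E_0$ centralizes $\partial(D^*)$. So $C$ is central in $E_0$, and the conjugation action of $E$ on $E_0$ factors through $G$. By the Noether--Skolem theorem, the image $G_0$ of $E_0$ in $G$ is the kernel of the action of $G$ on $Z$. Since $Z$ is a finite product of finite field extensions of $k$, the group $\Aut_k(Z)$ is finite. Hence $G_0$ has finite index in $G$ and is finitely generated.

Choose a finitely generated subgroup $\Gamma'\leq E_0$ mapping onto $G_0$. Let $\Gamma$ be generated by the translates of $\Gamma'$ under a set of coset representatives of $G_0$ in $G$ that contains $e$. Then $\Gamma$ is finitely generated. The group $G_0$ acts through conjugation by elements of $\Gamma'$, so $\Gamma$ is stable under $G_0$, and therefore under $G$. For the same reason, $G$ acts on the abelianization $\Gamma^{\mathrm{ab}}$ through the finite group $G/G_0$.

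\textbf{Construction of $W$.} By Lemma \ref{linear}, $\Gamma$ has a characteristic subgroup $\Gamma_1$ of finite index with
$$\Gamma_1\cap C\cap[\Gamma,\Gamma]=1.$$
Let $\delta\colon\Gamma_1\to\Gamma^{\mathrm{ab}}$ be the natural map. Then $A=\delta(\Gamma_1\cap C)$ is a $G$-stable subgroup of the finitely generated abelian group $\delta(\Gamma_1)$. By Maschke's theorem, $A\otimes_\Z\mathbb Q$ has a $G$-stable complement in $\delta(\Gamma_1)\otimes_\Z\mathbb Q$. Intersect this complement with a torsion-free $G$-stable subgroup of finite index in $\delta(\Gamma_1)$. We get a $G$-stable subgroup $B$ such that $A\cap B=1$ and $AB$ has finite index in $\delta(\Gamma_1)$.

Put $W=\delta^{-1}(B)$. It is $G$-stable, hence normal in $E$. An element of $W\cap\partial(D^*)=W\cap C$ is mapped by $\delta$ into $A\cap B=1$. It thus lies in $\Gamma_1\cap C\cap[\Gamma,\Gamma]=1$. Finally, $W(\Gamma_1\cap C)=\delta^{-1}(AB)$ has finite index in $\Gamma$. This proves \eqref{W}.

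\textbf{Inflation.} Let $M$ be the image of $W$ in $G$. It is normal of finite index, and $M\subseteq G_0\subseteq\ker\phi$. Write $\bar g$ for the coset $gM$. Since $E/W\partial(D^*)=G/M$, we can choose lifts $a_{\bar g}\in E$ of the cosets and units $v_{\bar g,\bar h}\in D^*$ with
$$a_{\bar g}\,a_{\bar h}\equiv\partial(v_{\bar g,\bar h})\,a_{\bar g\bar h}\pmod W.$$
By \eqref{W}, each $g\in G$ has a unique lift $a_g$ in $Wa_{\bar g}$. The elements $a_ga_h$ and $\partial(v_{\bar g,\bar h})a_{gh}$ are congruent modulo $W$, and both lift $gh$. So they are equal.

Lift $a_g$ to $\alpha_g\in\Aut_k(R)$. By the definition of $\mathcal A$, equation \eqref{lift} holds for suitable units $u_{g,h}\in R^*$ reducing to $v_{\bar g,\bar h}$ modulo $J$. As $W$ acts trivially on $D$, reducing \eqref{T} modulo $J$ gives
$$v_{\bar g,\bar h}\,v_{\bar g\bar h,\bar l}=T(g,h,l)\,a_{\bar g}(v_{\bar h,\bar l})\,v_{\bar g,\bar h\bar l}.$$
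Thus $T(g,h,l)$ depends only on $\bar g,\bar h,\bar l$, and $\omega$ is inflated from $G/M$.
\end{proof}

For instance, let $G=\Z^3$ act trivially on $\mathbb C$, so that $H^3(G,\mathbb C^*)\cong\mathbb C^*$. By the Main Theorem every class is an obstruction. By Theorem C, no class of infinite order occurs on a finite-dimensional algebra.

\end{document}
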